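\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\ind}{\mathbf 1}

\title{A $12/25$ Family and a $17/42$ Lower Bound\\
for the Albertson--Berman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a(G)$ be the largest order of an induced forest in $G$, and let $c$ be the
infimum of $a(G)/|V(G)|$ over all planar graphs. The Albertson--Berman
conjecture, that $c=1/2$, was refuted in 2026, leaving the range
$2/5\le c\le25/52$. We improve both ends of this range. For every $k\ge2$ we
construct a planar graph $G_k$ with
\[
 |V(G_k)|=25k+2,\qquad a(G_k)=12k+1,
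\]
so that $c\le12/25$. We also prove that every $n$-vertex planar graph has an
induced forest on at least $(17n+16)/42$ vertices. Hence $c\ge17/42$, and the
constant $2/5$ given by Borodin's 1979 theorem is not optimal.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Write $a(G)$ for the largest order of an
induced forest in $G$, and put
\[
 c=\inf\bigl\{a(G)/|V(G)|:G\text{ planar and nonempty}\bigr\}.
\]
Albertson and Berman \cite{AB} conjectured in 1979 that $c=1/2$. Two largest
classes of an acyclic $5$-colouring, which exists by Borodin's theorem
\cite{Borodin}, show that $c\ge2/5$. More is known for subclasses: the ratio is
at least $2/3$ for outerplanar graphs \cite{Hosono} and at least $5/9$ for
triangle-free planar graphs \cite{Le}. To our knowledge, the general constant
$2/5$ has not been improved.

The conjecture was refuted in August 2026. Jung \cite{Jung} gave a family with
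ratio $15/31$ and minimum degree five, and Makarov \cite{Makarov} independently
gave examples with ratios $19/39$ and $37/76$. Cames van Batenburg, Goedgebeur
and Jooken \cite{CGJ} then showed that a smallest counterexample has $29$
vertices, and that $c\le25/52$. This is the best upper bound we know of.

Our first result lowers it.

\begin{theorem}[Upper bound]\label{thm:upper}
For every integer $k\ge2$ there is a planar graph $G_k$ with
\[
 |V(G_k)|=25k+2,\qquad a(G_k)=12k+1.
\]
Moreover, for every integer $m\ge2$ there is a planar graph of minimum degree
five with $77m$ vertices whose largest induced forest has $37m$ vertices.
\end{theorem}

Here $12/25<37/77<25/52<15/31$. The strongest conceivable form of
Theorem~\ref{thm:upper} would push the ratio down to $2/5$. Our second result
shows that this cannot be done.

\begin{theorem}[Lower bound]\label{thm:lower}
Every planar graph $G$ with $n\ge1$ vertices satisfies
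\[
 a(G)\ge\frac{17n+16}{42}.
\]
\end{theorem}

\begin{corollary}
We have $17/42\le c\le12/25$.
\end{corollary}

The upper bound uses three known pieces: the $17$-vertex gadget of \cite{CGJ}
(Lemma~\ref{lem:R}), the seven-vertex core of the $52$-vertex graph in
\cite{CGJ} (Lemma~\ref{lem:L}), and Jung's pentagonal bipyramid
(Lemma~\ref{lem:P}). What is new is that they can be assembled into a larger
gadget of the same kind, with $25$ more vertices and only $12$ more forest
vertices (Proposition~\ref{prop:step}). This step can be repeated. Makarov
\cite[Section~6]{Makarov} had suggested looking for a recursion, based on a
different substitution.

For the lower bound we replace acyclic colourings by the two-colourings of
Kaiser and \v Skrekovski \cite{KS}, whose classes induce graphs of girth at
least five. The feedback vertex set theorem of Kelly and Liu \cite{KL} gives a
large forest in each class. We enlarge each of these forests by borrowing
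vertices from the other class (Proposition~\ref{prop:borrow}). A discharging
argument then shows that enough vertices can be borrowed
(Lemma~\ref{lem:charge}). Neither proof uses a computer.

\section{The two-terminal gadget}

We identify an induced forest with its vertex set $F$, and write $\ind_{xy}$
for the number that is $1$ if $x,y\in F$ and $0$ otherwise. A \emph{gadget of
weight $h$} is a planar graph with a distinguished \emph{terminal edge} $xy$
such that
\begin{enumerate}
\item[(G1)] every induced forest $F$ satisfies $|F|\le h+\ind_{xy}$;
\item[(G2)] some induced forest with $h$ vertices avoids both $x$ and $y$.
\end{enumerate}

Let $I^-$ have vertices $o,v_1,\dots,v_5,u_1,\dots,u_5$ and edges
\[
 ov_i,\quad v_iv_{i+1},\quad v_iu_i,\quad v_iu_{i+1},\quad u_iu_{i+1}
 \qquad(i\bmod5).
\]
This is the icosahedron with one vertex deleted. Let $N$ consist of a path
$txyw$ and two nonadjacent vertices $p,q$, each joined to the whole path.
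Draw $N$, with outer cycle $tpwq$, in the pentagonal face of $I^-$, and add the
edges
\[
 tu_5,\ tu_1,\ tu_2,\qquad pu_2,\ pu_3,\qquad wu_3,\ wu_4,\qquad qu_4,\ qu_5.
\]
The result is the $17$-vertex planar graph $R$ of \cite{CGJ}. Its forest
numbers were checked there by computer, with the remark that a short case
analysis also suffices. We give one.

\subsection{Forests in the icosahedron}

\begin{lemma}[Icosahedral cover]\label{lem:ico}
An induced forest of $I^-$ has at most six vertices. If it has six, then it is
a tree and contains an end of every edge $u_iu_{i+1}$.
\end{lemma}

\begin{proof}
View the forest in the icosahedron, and suppose it has $s$ vertices and $j$
components. Each vertex lies on five faces. Exactly $2(s-j)$ faces contain two
forest vertices, and none contains three. So the forest meets
$5s-2(s-j)=3s+2j$ of the twenty faces. Hence $s\le6$. If $s=6$, then $j=1$ and
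every face is met, including the five faces at the deleted vertex.
\end{proof}

\subsection{The terminal bound}

\begin{lemma}[Initial gadget, \cite{CGJ}]\label{lem:R}
The graph $R$, with terminal edge $xy$, is a gadget of weight $8$.
\end{lemma}

\begin{proof}
Let $F$ be an induced forest, and put $F_1=F\cap V(I^-)$ and
$F_2=F\cap V(N)$. If $F_2$ contains exactly one of $p,q$, it meets the path
$txyw$ in an independent set. If it contains both, it meets the path in at most
one vertex. Thus $|F_2|\le3$ unless $F_2=\{t,x,y,w\}$. This proves (G1) when
$|F_1|\le5$.

Suppose $|F_1|=6$. By Lemma~\ref{lem:ico}, $F_1$ is a tree in which each of
$t,p,w,q$ has a neighbour. So no component of $F_2$ contains two of these four
vertices, and any of them that lies in $F$ has exactly one neighbour in $F_1$.
If $t\in F$, that neighbour must cover both $u_5u_1$ and $u_1u_2$. Then
$u_2,u_5\notin F$, so $u_3,u_4\in F$, and therefore $w\notin F$. It follows that
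either $F_2=\{p,q\}$ or $F_2$ contains at most one of $t,p,w,q$. In both cases
$|F_2|\le2+\ind_{xy}$, which proves (G1).

For (G2), take the induced path $u_1v_1ov_4u_4u_3$ together with $p$ and $q$.
These two vertices are leaves attached to $u_3$ and $u_4$.
\end{proof}

\section{Two seven-vertex obstructions}

Let $L$ be obtained from a plane $K_4$ on $z,y_1,y_2,y_3$ by inserting a vertex
$x_i$ of degree three in each face $zy_iy_{i+1}$, with indices modulo $3$.

\begin{lemma}[Core obstruction, \cite{CGJ}]\label{lem:L}
Every induced forest $F$ of $L$ satisfies
\[
 |F\cap\{z\}|+\ind_{x_1y_1}+\ind_{x_2y_2}+\ind_{x_3y_3}\le1.
\]
\end{lemma}

\begin{proof}
The edge $x_iy_i$ forms a triangle with $z$ and with $y_{i+1}$, and any two
indices are cyclically consecutive.
\end{proof}

Let $P$ be the pentagonal bipyramid with rim $0,1,2,3,4$ and poles $5,6$. The
poles are nonadjacent, and each is joined to the whole rim.

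\begin{lemma}[Bipyramid obstruction, \cite{Jung}]\label{lem:P}
Every induced forest $F$ of $P$ satisfies $|F|\le3+\ind_{01}+\ind_{23}$.
\end{lemma}

\begin{proof}
A forest with one pole has at most two rim vertices, and a forest with both
poles has at most one. So a forest with more than three vertices is the rim
minus one vertex. It then contains one of the disjoint edges $01$ and $23$.
\end{proof}

\section{Recursive amplification}

To \emph{glue} two disjoint graphs along an edge of each, identify the two
edges and their ends. Gluing planar graphs gives a planar graph, and each of
the two is an induced subgraph of the result.

\begin{construction}\label{con:step}
Given a gadget $H$, form $H^+$ from $L$ as follows. Glue $H$ to $x_1y_1$ and a
copy of $R$ to $x_2y_2$, each along its terminal edge. Glue $P$ to $x_3y_3$
along $01$. The terminal edge of $H^+$ is the edge $23$ of $P$.
\end{construction}

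\begin{proposition}[Recursion]\label{prop:step}
If $H$ is a gadget of weight $h$, then $H^+$ is a gadget of weight $h+12$ with
$|V(H)|+25$ vertices.
\end{proposition}

\begin{proof}
The sets $V(H)$, $V(R)$, $\{z\}$ and $V(P)$ partition $V(H^+)$, which gives the
order. By Lemmas~\ref{lem:R}, \ref{lem:P} and~\ref{lem:L}, an induced forest $F$
satisfies
\begin{align*}
 |F|&\le(h+\ind_{x_1y_1})+(8+\ind_{x_2y_2})+|F\cap\{z\}|
        +(3+\ind_{x_3y_3}+\ind_{23})\\
    &\le h+12+\ind_{23}.
\end{align*}
For (G2), take the forests given by (G2) in $H$ and in $R$, the vertex $z$, and
the path on $\{4,5,6\}$ in $P$. No edge joins two of these four sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Starting from $R$, apply Construction~\ref{con:step} a total of $k-2$ times.
This gives a gadget $H$ of weight $12k-16$ with $25k-33$ vertices. Form $G_k$ by
gluing $H$ and two copies of $R$, along their terminal edges, to the three
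edges $x_iy_i$ of a new copy of $L$. Then $G_k$ is planar and has $25k+2$
vertices. By (G1) and Lemma~\ref{lem:L},
\[
 a(G_k)\le(12k-16)+8+8+1=12k+1.
\]
The three forests given by (G2), together with $z$, attain this value.

In $R$, the terminals have degree four and all other vertices have degree at
least five. In $P$, the rim vertices have degree four and the poles have degree
five. Gluing to $L$ raises the degrees of both ends of the glued edge, and $z$
has degree six. So the only vertex of $G_3$ of degree less than five is the rim
vertex $4$, which has degree four. Take $m$ copies of $G_3$ and join these $m$
vertices by a path. The new edges are bridges, so the graph is planar and its
largest induced forest has $37m$ vertices. It has order $77m$ and minimum
degree five.
\end{proof}

The graph $G_2$ is the $52$-vertex example of \cite{CGJ}. Every later member of
the family has a smaller ratio.

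\section{Two-colourings without short monochromatic cycles}\label{sec:colour}

We turn to Theorem~\ref{thm:lower}. Colourings are vertex colourings and need
not be proper. A \emph{feedback set} is a set of vertices meeting every cycle.
We use the following two results.

\begin{theorem}[Kaiser and \v Skrekovski \cite{KS}]\label{thm:KS}
Every planar graph has a $2$-colouring in which no cycle of length $3$ or $4$
is monochromatic.
\end{theorem}

\begin{theorem}[Kelly and Liu \cite{KL}]\label{thm:KL}
Every connected planar graph $H$ of girth at least five has a feedback set of
size at most $(2|E(H)|-|V(H)|+2)/7$.
\end{theorem}

The cycle rank $r(H)$ of a graph $H$ is $|E(H)|-|V(H)|$ plus the number of
components. Define
\[
 \psi(H)=2r(H)+|\{v\in V(H):v\text{ lies on a cycle of }H\}|.
\]
Delete all bridges, then all isolated vertices, and apply
Theorem~\ref{thm:KL} to each remaining component. This gives the form we need.

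\begin{corollary}\label{cor:KL}
Every planar graph $H$ of girth at least five has a feedback set of size at
most $\psi(H)/7$.
\end{corollary}

\subsection{An extremal colouring}

Theorem~\ref{thm:lower} is clear for $n\le3$, and adding edges does not increase
$a(G)$. So from now on $G$ is a plane triangulation with $n\ge4$ vertices. The
neighbours of a vertex, in their cyclic order, form a cycle called its
\emph{link}.

For a colouring as in Theorem~\ref{thm:KS}, with classes $A$ and $B$, let
$M=G[A]\cup G[B]$. This graph has girth at least five. Fix such a colouring for
which the number $\kappa$ of components of $M$ is as small as possible. Unless
another graph is named, the words \emph{component}, \emph{block}, \emph{bridge},
\emph{leaf} and \emph{cut vertex} refer to $M$. A component or block is
\emph{cyclic} if it contains a cycle. Two components are \emph{neighbours} if an
edge of $G$ joins them.

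Each of the $2n-4$ faces of $G$ has exactly one edge in $M$. Call the third
vertex of the face an \emph{apex} of that edge. Thus $M$ has $n-2$ edges, and
each has two apexes, both of the other colour. The \emph{load} $\ell(y)$ of a
vertex $y$ is the number of edges of $M$ having $y$ as an apex. Equivalently, it
is the number of edges of $M$ on the link of $y$. Let $n_0$ be the number of
vertices that lie on no cycle of $M$. Then
\begin{equation}\label{eq:counts}
 \sum_{y\in V(G)}\ell(y)=2n-4,\qquad \psi(M)=n-n_0+2(\kappa-2).
\end{equation}

Suppose $y$ has $d\ge1$ neighbours in $M$. No two of them are consecutive on
the link. Removing them from the link leaves $d$ paths of the other colour,
called the \emph{arcs} of $y$. The arcs have $\ell(y)$ edges in total. The Jordan
curve theorem gives the following fact.
\begin{enumerate}
\item[(J)] Let $D$ be a cycle of $G$ through $y$ that contains no
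$M$-neighbour of $y$. If the two neighbours of $y$ along $D$ lie in different
arcs, then $y$ has $M$-neighbours on both sides of $D$.
\end{enumerate}

\subsection{Components and loads}

\begin{lemma}[Neighbours]\label{lem:nbr}
Let $K$ be a component.
\begin{enumerate}
\item Each face of the plane graph $K$ contains exactly one neighbour of $K$.
\item Every cyclic neighbour of $K$ contains a cycle each of whose edges has an
apex in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Walk around a face $f$ of $K$, and list the edges of $G$ that leave $K$ into
$f$. There is at least one at every corner, because $K$ is induced and no face
of $G$ is monochromatic. Consecutive edges in the list lie on a common face of
$G$, so their ends outside $K$ are equal or adjacent. These ends all have the
other colour, and hence lie in one component. This proves (1).

Let $K'$ be a cyclic neighbour of $K$, and let $f'$ be the face of $K'$
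containing $K$. The boundary of $f'$ contains a cycle. Each edge of that cycle
has an apex in $f'$, and this apex lies in $K$ by (1) applied to $K'$.
\end{proof}

In particular, a tree component has exactly one neighbour. If two tree
components are neighbours, they therefore cover $V(G)$, and
$a(G)\ge n/2\ge(17n+16)/42$. We may thus assume that the neighbour of every tree
component $T$ is cyclic. Lemma~\ref{lem:nbr}(2) then gives
\begin{equation}\label{eq:tree}
 \sum_{y\in V(T)}\ell(y)\ge5.
\end{equation}

\begin{lemma}[Positive load]\label{lem:load}
If a vertex $y$ of a cyclic component is not a cut vertex, then $\ell(y)\ge1$.
\end{lemma}

\begin{proof}
Suppose $\ell(y)=0$. The $d$ arcs of $y$ are single vertices, and $d\ge2$ since
$y$ has degree $2d$ in $G$. If a path of $M$ joined two arcs, then (J) would
make $y$ a cut vertex. So the arcs lie in $d$ distinct components. Now change the
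colour of $y$. This creates no monochromatic cycle, merges these $d$
components, and leaves the rest of the old component of $y$ connected. That
contradicts the minimality of $\kappa$.
\end{proof}

\begin{lemma}[Apexes of load one]\label{lem:apex}
Let $uv\in E(M)$. At most $\ell(v)$ apexes of $uv$ have load one, unless $v$ is
a leaf with $\ell(v)=1$.
\end{lemma}

\begin{proof}
Let $y$ be an apex of $uv$ with load one, and let $u,y,y'$ be consecutive on the
link of $v$. If $y'$ had the colour of $v$, then $y$ would also be an apex of
$vy'$. So $yy'\in E(M)$, and this edge counts towards $\ell(v)$. Two apexes give
the same edge in this way only if the link of $v$ is a triangle. In that case
$v$ is a leaf of load one.
\end{proof}

\section{Borrowing vertices from the other colour}

We borrow two kinds of vertices. A vertex $y$ of a cyclic component is
\emph{light} if it is not a cut vertex, $\ell(y)=1$, and the edge with apex $y$
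lies on a cycle of $M$. In every block that contains a light vertex,
\emph{select} one light vertex. Let $s$ be the number of selected vertices.

A component is \emph{tight} if it is a $5$-cycle, all its vertices have load
two, and both its neighbours are cyclic. Let $\tau$ be the number of tight
components. A tight component contains no light vertex.

\begin{lemma}[Tight components]\label{lem:tight}
For each tight component $K$ there are disjoint cycles $C_K,C'_K$ of the other
colour, each of whose edges has an apex in $K$. There is also a vertex $y_K$ of
$K$ whose two arcs are a single edge of $C_K$ and a single edge of $C'_K$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nbr} gives such a cycle on each side of $K$. The total load on
$K$ is ten. So both cycles have length five, and their edges account for the
whole load, each exactly once. Every vertex of $K$ has one arc on each side,
with two edges in total. The arcs on the side of $C_K$ have five edges in total,
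so one of them has odd length. Let $y_K$ be the vertex with this arc.
\end{proof}

\begin{lemma}[Adding vertices]\label{lem:add}
Let $Y\subseteq B$ consist of vertices of cyclic components, with no cut vertex
and at most one vertex from each block. Suppose every arc of a vertex of $Y$
has at most one edge. Let $X$ be a feedback set of $G[A]$ that contains an end
of each such edge. Then $(A\setminus X)\cup Y$ is an induced forest of $G$.
\end{lemma}

\begin{proof}
A vertex that is not a cut vertex lies in only one block, so $Y$ is
independent. Deleting $Y$ leaves every block connected and keeps every cut
vertex. Hence $K-Y$ is connected for every cyclic component $K$.

Suppose $D$ is a cycle in $G[(A\setminus X)\cup Y]$. It contains some $y\in Y$;
let $K$ be the component of $y$. Each arc of $y$ has at most one vertex outside
$X$, so the neighbours of $y$ along $D$ lie in different arcs. By (J), the
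connected graph $K-Y$ has vertices on both sides of $D$. But it is disjoint
from $D$, a contradiction.
\end{proof}

\begin{lemma}[Deleting an end]\label{lem:delete}
Let $e$ be an edge on a cycle of a graph $H$. For a vertex $x$, let $d(x)$ be the
number of edges at $x$ that lie on cycles of $H$. Some end $x$ of $e$ satisfies
\[
 3\bigl(\psi(H)-\psi(H-x)\bigr)\ge d(x)+10.
\]
\end{lemma}

\begin{proof}
If $x$ lies in $b$ cyclic blocks of $H$, then $b\le d(x)/2$ and
$r(H)-r(H-x)=d(x)-b$. So deleting an end $x$ of $e$ lowers $\psi$ by at least
$1+2\lceil d(x)/2\rceil$. This is enough when $d(x)\ge3$. Otherwise both ends have
$d=2$. Deleting one of them lowers the cycle rank by one and leaves the other
end on no cycle, so $\psi$ drops by at least four.
\end{proof}

\begin{proposition}[Borrowing inequality]\label{prop:borrow}
We have
\[
 14\,a(G)\ge7n-\psi(M)+2s+\tau/3.
\]
\end{proposition}

\begin{proof}
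Suppose $B$ contains $s_B$ selected vertices and $\tau_B$ tight components. We
prove
\begin{equation}\label{eq:half}
 7a(G)\ge7|A|-\psi(G[A])+2s_B+\tau_B/3.
\end{equation}
Adding the same inequality with the colours exchanged gives the result.

For each selected vertex in $B$, take the edge of $G[A]$ of which it is an
apex, and join the ends of that edge by a new path of length four. The
resulting graph $H_0$ is planar and has girth at least five. Each of these edges
was already on a cycle, so each new path adds one to the cycle rank and three
to the number of vertices on cycles. Thus
\[
 \psi(H_0)=\psi(G[A])+5s_B.
\]

We now delete vertices from $H_0$. Call a tight component $K$ in $B$
\emph{intact} if no vertex of $C_K\cup C'_K$ has been deleted. While some $K$ is
intact, perform the following step. Apply Lemma~\ref{lem:delete} in the current
graph to the arc of $y_K$ on $C_K$, and delete the resulting vertex $x$. The
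cycle $C'_K$ survives, so we can do the same for the other arc, deleting $x'$.
Let $g,g'$ be the two drops in $\psi$, and let $d,d'$ be the values of
$d(x),d(x')$ just before the respective deletions.

An edge has two apexes, so it lies on the associated cycles of at most two
tight components. A surviving cycle through $x$ uses two of the $d$ edges at
$x$. Hence at most $d$ tight components have a surviving associated cycle
through $x$, and likewise at most $d'$ have one through $x'$. The component $K$
is counted both times. By Lemma~\ref{lem:delete}, the number of components that
cease to be intact in this step is therefore at most
\[
 d+d'-1\le3(g+g'-7).
\]
Suppose the process ends after $j$ steps with a graph $H_1$. Summing over the
steps gives
\[
 \psi(H_1)\le\psi(H_0)-7j-\tau_B/3.
\]
Combine the $2j$ deleted vertices with a feedback set of $H_1$ from
Corollary~\ref{cor:KL}. We obtain a feedback set $X$ of $H_0$ with
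\[
 7|X|\le14j+\psi(H_1)\le\psi(G[A])+5s_B+7j-\tau_B/3.
\]
Replace each vertex of $X$ that is internal to an added path by an end of that
path. Now $X$ is a feedback set of $G[A]$. It contains an end of every added
path, because that path and its edge formed a cycle of $H_0$.

Let $Y$ consist of the selected vertices in $B$ and the $j$ vertices $y_K$ used
in the process. Lemma~\ref{lem:add} gives $a(G)\ge|A|-|X|+s_B+j$, and
\eqref{eq:half} follows.
\end{proof}

\section{The charge count}

It remains to show that a colouring with many components has many vertices that
either lie on no cycle of $M$ or can be borrowed.

\begin{lemma}[Component bound]\label{lem:charge}
We have $6\kappa\le n-4+3n_0+6s+\tau$.
\end{lemma}

\begin{proof}
Give each vertex $y$ the charge $\ell(y)-1$. Add $3$ if $y$ lies on no cycle of
$M$, and add $6$ if $y$ is selected. Give each tight component one extra unit.
By \eqref{eq:counts}, the total charge is $n-4+3n_0+6s+\tau$. Move charge by two
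rules.
\begin{enumerate}
\item[(R1)] Suppose a vertex $y$ of a cyclic component is not a cut vertex, has
load one, and is not light. Then $y$ is an apex of a bridge, and that bridge
pays one unit to $y$. The payment is taken from the component of the bridge.
\item[(R2)] Each tree component pays one unit to its neighbour.
\end{enumerate}
We show that every component ends with charge at least six.

\emph{Tree components.} A bridge pays at most two units. By \eqref{eq:tree}, a
tree component with $m$ vertices ends with at least
\[
 (5-m)+3m-2(m-1)-1=6.
\]

\emph{Cyclic components.} Let $K$ be cyclic. For now, ignore (R2) and the extra
unit of a tight component. Root the block tree of $K$ at a cyclic block $Q_0$.
The \emph{top} of any other block is its vertex nearest to $Q_0$. The
\emph{branch} of that block consists of its vertices and those of all blocks
below it, with the top omitted.

Take the payments of each bridge from its lower end $v$. Leaving aside the $3$
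units for lying on no cycle, $v$ still has charge at least $-1$. This follows
from Lemma~\ref{lem:apex} unless $v$ is a leaf of load one. Such a leaf pays at
most two units. It also either receives one unit by (R1), or is the only light
vertex of its block and so is selected.

By Lemma~\ref{lem:load} and (R1), a vertex of a cyclic block that is not a cut
vertex has nonnegative charge, and it has charge at least one unless it is
light. We now prove the following by induction from the bottom of the block
tree.
\begin{enumerate}
\item[(a)] The branch of a cyclic block has charge at least four.
\item[(b)] The branch of a bridge has charge at least two, and at least three
unless it is a single leaf.
\end{enumerate}
For (b), let $v$ be the lower end of the bridge. If $v$ lies on a cycle, then it
is the top of a cyclic block, and the total is at least $-1+4=3$. Otherwise $v$
alone has charge at least two, and each further branch adds at least two.

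For (a), let $Q$ be a cyclic block. For a vertex $v$ of $Q$ other than its top,
let $\omega(v)$ be the charge of $v$ plus the charges of all branches with top
$v$. If $v$ is a cut vertex, then $\omega(v)\ge-1+2=1$. So all these values are
nonnegative. If $Q$ contains a selected vertex, their sum is at least six. If
not, $Q$ has no light vertex, and each value is at least one. Since $Q$ has at
least five vertices, (a) follows.

The same argument applies to $Q_0$, which has no top. It shows that $K$ has
charge at least six, unless $Q_0$ is a $5$-cycle and $\omega(v)=1$ for each of its
vertices. Consider this remaining case, in which $K$ has charge five.

Suppose some $v$ in $Q_0$ is a cut vertex. Then $\ell(v)=0$, and its only branch
is a single leaf $v'$ of charge two. By Lemma~\ref{lem:apex} applied at $v$, the
bridge $vv'$ pays nothing. So $v'$ has charge at least $\ell(v')-1+3\ge3$, a
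contradiction. Hence $K=Q_0$, and every vertex of $K$ has load at most two.

If a neighbour of $K$ is a tree, (R2) supplies the sixth unit. Otherwise
Lemma~\ref{lem:nbr} shows that the total load on $K$ is at least ten. Then $K$ is
tight, and its extra unit brings the charge to six.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
After the reductions in Section~\ref{sec:colour},
Proposition~\ref{prop:borrow}, equation~\eqref{eq:counts} and
Lemma~\ref{lem:charge} give
\begin{align*}
 42\,a(G)&\ge21n-3\psi(M)+6s+\tau\\
 &=18n+12+(3n_0+6s+\tau-6\kappa)\\
 &\ge18n+12-(n-4)=17n+16.\qedhere
\end{align*}
\end{proof}

\section{Discussion and open problems}

We have shown that
\[
 0.4047\ldots=\frac{17}{42}\le c\le\frac{12}{25}=0.48.
\]
We have not determined $c$, and we do not claim that either bound is sharp.

The upper bound depends on the two obstructions working in opposite
directions. The core $L$, carrying two gadgets, penalizes a forest for using
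both ends of its third edge $x_3y_3$. The bipyramid turns that penalty back into
a reward on a different edge. The lower bound depends on allowing the two
forests to overlap: a vertex borrowed by one colour class remains available to
its own class.

Three questions remain.
\begin{enumerate}
\item Is $c=12/25$? Any repeatable operation that adds $v$ vertices to a gadget
and raises its weight by less than $12v/25$ would give a negative answer.
\item Is $c\ge3/7$? By Proposition~\ref{prop:borrow}, this would follow if the
colouring could always be chosen with $\psi(M)-2s-\tau/3\le n$. Further kinds of
borrowed vertices could also be used.
\item Can the ratio $12/25$ be approached by planar graphs of minimum degree
five, or by $4$-connected planar graphs? The graph $G_k$ has $k-2$ vertices of
degree four and many cuts of size two.
\end{enumerate}

\end{document}
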